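\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\PCF}{\mathbf{PCF}}
\newcommand{\StPCF}{\mathbf{StPCF}}
\newcommand{\Lang}{\mathbf{L}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\gus}{\mathbf{gus}}
\newcommand{\need}{\mathbf{need}}
\newcommand{\IF}{\mathbf{if}\ }
\newcommand{\THEN}{\ \mathbf{then}\ }
\newcommand{\ELSE}{\ \mathbf{else}\ }
\newcommand{\arr}{\rightarrow}
\newcommand{\con}{\mathrel{\#}}
\newcommand{\lev}{\mathrm{level}}
\newcommand{\bx}{\bar{x}}

\begin{document}

\title{Definability of All Computable Functionals\\ in the Stable Model of PCF}
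\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universality problem for Berry's stable model of PCF is solved.
It is shown that a stable functional of any finite type has a recursively
enumerable trace if, and only if, it is definable in PCF from two finite
functionals: the Gustave function and a strictness test. Thus Paolini's
language StPCF, which was known to define the finite elements of the model,
already defines all the computable ones. This contrasts with the continuous
model, where passing from finite to computable elements requires a new
constant, the parallel existential quantifier. The proof goes by induction
on the level of types. It is based on tests which succeed without any help,
and need a hint only in order to fail. It follows that each type of the stable
model is the range of a definable functional on numerical functions, and that
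first order recursion suffices for defining all the fixed point operators.
It is also shown that all finite types are universal in this model, with
exactly two exceptions: the type of numbers and the type of one place
numerical functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

The language $\PCF$ of Scott \cite{Scott93} and Plotkin \cite{Plotkin77} is
too weak to describe most of its natural models. For each of them, two
questions arise. What should be added to $\PCF$ to define all the
\emph{finite} elements, and so to obtain full abstraction? And what should be
added to define all the \emph{computable} elements? A language with the latter
property is called \emph{universal} for the model. For the model of all
continuous functionals the two answers are different, as was found in the
seventies by Plotkin \cite{Plotkin77} and Sazonov \cite{Saz76d,Saz76AL}. The
parallel conditional gives the finite elements, whereas universality also
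requires the parallel existential quantifier $\exists$. Oracles do not close
this gap: the functionals definable from the parallel conditional and
arbitrary numerical functions are not closed under limits of increasing
sequences \cite{Saz07}.

The second classical model of $\PCF$ consists of the \emph{stable} functionals
of Berry \cite{Berry78}. Its domains were later presented by Girard
\cite{Girard86,GLT89} as coherence spaces. A stable function is determined by
its \emph{trace}, the table of minimal inputs needed for each output, and it
is called computable if this table is recursively enumerable (Asperti
\cite{Asperti90}). The parallel conditional is not stable. But the model
contains other non-definable elements, notably Berry's non-sequential
``Gustave function'' and a functional testing whether its argument is strict.
Jim and Meyer \cite{JM96} showed that no extension of $\PCF$ by rewriting
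rules of the usual form makes this model fully abstract. Nevertheless, Paolini
\cite{Paolini06} gave an effective operational semantics to the language
$\StPCF$ obtained by adding versions of these two functionals. He proved that
it defines all the finite stable functionals, and deduced full abstraction.

This answers the first question for the stable model and leaves the second.
Universal languages are known for the sequential functionals
\cite{Saz76AL,AJM00,HO00}, for sequential algorithms \cite{KCF93}, and for the
sequentially realizable, or strongly stable, functionals \cite{Longley02}. As
far as we know, none has been identified for the stable model, and Paolini's
theorem is the strongest definability result available for it. The goal of
this paper is to show that \emph{no stable counterpart of $\exists$ is
needed}. At all finite types,
\[
\textit{definable in }\StPCF\quad=\quad
\textit{stable with a recursively enumerable trace}.
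\]
In fact, two finite constants suffice, with traces of three and two entries,
together with the fixed point operator for one place numerical functions
(Theorem~\ref{th:main}). Moreover, \emph{every} stable functional is definable
from a total numerical function, uniformly in that function
(Theorem~\ref{th:universal}).

Let us compare the method with the known ones. In the continuous model an
infinite table is processed by recursion along its enumeration. The parallel
conditional lets the test for the first entry run simultaneously with the
search through the remaining entries (see \cite{Plotkin77}, and \cite{Saz07}
for strict functionals of level two). We use a recursion of the same general
form, but we cannot run the two computations independently. Instead, the
result of the remaining search is passed, \emph{unevaluated}, to the test for
the first entry. If the first entry applies, the test succeeds without
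evaluating this argument. If a later entry applies, the argument supplies a
\emph{hint} showing where the two entries contradict each other, and the test
uses it to fail. The Gustave function turns out to be exactly the conjunction
of such hinted tests. At higher types we also use strictness tests to find
which part of an argument a functional needs. That last idea is not new; it
appears in \cite{Paolini06} and in the modulus functionals of
\cite{Longley02}. However, our proof does not depend on the definability
theorems of these papers.

\paragraph{Organization.}
The stable model, the language and the notion of computability are recalled in
Section~\ref{sec:prelim}. Hinted tests are introduced and constructed in
Section~\ref{sec:tests}. Section~\ref{sec:main} contains the definability
theorem and the construction of universal functionals. The universal types are
determined in Section~\ref{sec:types}. Some remaining questions are mentioned
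in Section~\ref{sec:conclusion}.

\section{Coherence Spaces and Types}\label{sec:prelim}

\subsection{Basic Definitions}\label{sec:basic}

Everything in this subsection is standard; see \cite{GLT89,AC98}.

A \emph{coherence space} $X$ is a countable set $|X|$ of \emph{tokens} with a
symmetric and irreflexive \emph{conflict} relation $\con$. A \emph{clique} is
a set of tokens no two of which conflict. The cliques, ordered by inclusion,
form the domain $D(X)$. Two cliques are \emph{compatible} if their union is a
clique. Thus two cliques are incompatible exactly when some token of one
conflicts with some token of the other.

A map $F:D(X)\arr D(Y)$ is \emph{stable} if it is monotonic, preserves directed
unions, and satisfies $F(x\cap x')=Fx\cap Fx'$ for compatible $x,x'$. The
tokens of the space $X\arr Y$ are the pairs $(a,e)$, where $a$ is a finite
clique of $X$ and $e\in|Y|$. Its conflict relation is such that a set $f$ of
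tokens is a clique if, and only if,
\begin{equation}\label{eq:trace}
\begin{array}{l}
\text{for all $(a,e),(a',e')\in f$ with $a,a'$ compatible,}\\
\text{$e$ and $e'$ do not conflict, and $e=e'$ implies $a=a'$.}
\end{array}
\end{equation}
Application is defined by
\[
fx=\{e\mid (a,e)\in f\text{ for some }a\subseteq x\}.
\]
This gives a bijection between the cliques of $X\arr Y$ and the stable maps
$D(X)\arr D(Y)$. The clique is called the \emph{trace} of the map, and we
identify the two. In particular, two cliques of $X\arr Y$ with the same values
at all arguments are equal.

\emph{Types} are generated from the type $\iota$ of numbers by the arrow. Each
type has the form $\alpha=(\alpha_1,\ldots,\alpha_k\arr\iota)$, $k\ge0$, which
abbreviates $\alpha_1\arr(\cdots\arr(\alpha_k\arr\iota)\cdots)$. We let
$\lev(\iota)=0$ and, for $k>0$, $\lev(\alpha)=1+\max_l\lev(\alpha_l)$.

Types are read as coherence spaces. The tokens of $\iota$ are the natural
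numbers, and any two distinct ones conflict. Writing $\bot$ for $\emptyset$ and
$n$ for $\{n\}$, we have $D(\iota)=\NN_\bot$. The \emph{stable model} is the
family of domains $D_\alpha=D(\alpha)$.

We will mostly use an uncurried description of tokens. For
$\alpha=(\alpha_1,\ldots,\alpha_k\arr\iota)$, the \emph{argument space}
$X_\alpha$ has the tokens $\langle l,e\rangle$ with $1\le l\le k$ and
$e\in|\alpha_l|$, where
\[
\langle l,e\rangle\con\langle l',e'\rangle\iff l=l'\text{ and }e\con e'.
\]
A clique of $X_\alpha$ is just a list of arguments $\bx=x_1,\ldots,x_k$ with
$x_l\in D_{\alpha_l}$. A token of $\alpha$ is then a pair $(a,n)$, where $a$
is a finite clique of $X_\alpha$ and $n\in\NN$, and
\begin{equation}\label{eq:conflict}
(a,n)\con(a',n')\iff (a,n)\ne(a',n')\text{ and $a,a'$ are compatible}.
\end{equation}
For example, $(1,\bot\mapsto 0)$ will denote the token of
$\iota,\iota\arr\iota$ with the inputs $1,\bot$ and the output $0$. The
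following consequence of (\ref{eq:conflict}) is used repeatedly.

\begin{prop}\label{prop:unique}
Let $f\in D_\alpha$.
\begin{enumerate}[\em(a)]
\item If $(a,n)$ and $(a',n')$ are distinct tokens of $f$ then $a$ and $a'$
are incompatible.
\item For each $\bx$ there is at most one token $(a,n)\in f$ with
$a\subseteq\bx$. If there is one then $f\bx=n$, and otherwise
$f\bx=\bot$.\qed
\end{enumerate}
\end{prop}

\subsection{The Language}\label{sec:language}

$\PCF$ is the simply typed $\lambda$-calculus with numerals, successor,
predecessor, the conditional on $\iota$, and the fixed point operators
$\Y_\alpha:(\alpha\arr\alpha)\arr\alpha$. It is interpreted in the stable
model as usual, with $\Y_\alpha f=\bigcup_m f^m\emptyset$. An element is
\emph{definable} in a language if it is the value of a closed term.

\begin{defi}\label{def:constants}
The \emph{Gustave function} $\gus:\iota,\iota,\iota\arr\iota$ and the
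\emph{strictness test} $\need:(\iota\arr\iota)\arr\iota$ are the finite cliques
\begin{align*}
\gus&=\{\,(0,0,\bot\mapsto0),\ (1,\bot,0\mapsto1),\ (\bot,1,1\mapsto1)\,\},\\
\need&=\{\,(\{(\bot\mapsto0)\},0),\ (\{(0\mapsto0)\},1)\,\}.
\end{align*}
The language $\Lang$ is $\PCF+\gus+\need$ with all fixed point operators
except $\Y_{\iota\arr\iota}$ removed.
\end{defi}

Both sets are cliques by (\ref{eq:conflict}). The value $\need\,\varphi$ is
defined exactly when $\varphi0=0$, and in that case
\begin{equation}\label{eq:need}
\need\,\varphi=0\ \text{ if }\varphi\bot=0,\qquad
\need\,\varphi=1\ \text{ if }\varphi\bot=\bot.
\end{equation}

\paragraph{Conventions.}
The term $\Omega=\Y_{\iota\arr\iota}(\lambda g.g)\,0$ defines $\bot$. Primitive
recursion and minimization are recursions on one numerical variable, with the
other variables as parameters. Hence all partial recursive functions are
definable using only $\Y_{\iota\arr\iota}$. We use them freely in terms, and
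always take them to be \emph{strict}: their value is $\bot$ if some argument
is $\bot$. The tests $M=N$ and $M>N$ in conditionals are also strict. By
$[M=N]$ we denote $\IF M=N\THEN0\ELSE1$. A recursive equation for a function of
type $\iota\arr\iota$ stands for the corresponding use of
$\Y_{\iota\arr\iota}$.

\begin{note}\label{note:paolini}
Everything definable in $\Lang$ is definable in Paolini's $\StPCF$, whose
additional constants are called \texttt{strict?} and \texttt{gor}. The first
converges on $\varphi$ exactly when $\varphi0$ is defined, and reports whether
$\varphi$ is strict. Applying it to $\lambda s.\,\IF\varphi s=0\THEN0\ELSE\Omega$
gives $\need\,\varphi$, up to renaming the two answers. The second converges
exactly when one of its three arguments is $0$ and the cyclically next one is
positive. By renaming inputs and outputs we obtain from it the function $g$
which equals $0$ where $\gus$ is defined and $\bot$ elsewhere. Then
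\[
\gus\,x\,y\,z=\need\,(\lambda s.\,g\,x\,y\,(\IF s=0\THEN z\ELSE\Omega)).
\]
\end{note}

\subsection{Computable Functionals}\label{sec:computable}

We fix natural codings of tokens and of finite cliques by numbers, and
identify these objects with their codes. The tokens of $\iota$ are coded by
themselves. For each space $\alpha$ or $X_\alpha$, the set of tokens and the
conflict relation are decidable.

\begin{defi}[cf.\ \cite{Asperti90}]
An element of $D_\alpha$ is \emph{computable} if it is a recursively
enumerable (r.e.) set of tokens.
\end{defi}

The constants $\gus$, $\need$, \texttt{gor} and \texttt{strict?} are evidently
computable. The following easy half of our characterization is known; we
recall the argument for completeness.

\begin{prop}\label{prop:sound}
Any element definable in $\PCF$ from computable constants is computable.
\end{prop}
\begin{proof}
First consider terms without $\Y$ over finitely many computable constants.
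Let $\mathrm{tr}(M)$ be the trace of $M$ as a function of a list of variables
containing its free ones. We show by induction that $\mathrm{tr}(M)$ is r.e.,
uniformly in $M$. This is clear for variables and constants, and abstraction
only regroups the components of tokens. Finally, $\mathrm{tr}(MN)$ consists of
the pairs $(a_0\cup\cdots\cup a_m,\,e)$ such that the union is a clique and,
for some $e_1,\ldots,e_m$,
\[
(a_0,(\{e_1,\ldots,e_m\},e))\in\mathrm{tr}(M),\qquad
(a_i,e_i)\in\mathrm{tr}(N)\quad(1\le i\le m).
\]
This set is r.e. It remains to note that $\Y_\alpha$ is itself a computable
constant, being the union of the uniformly r.e.\ cliques
$\lambda f.f^m\emptyset$.
\end{proof}

\begin{note}
It is essential that the trace, and not just the graph, is enumerated. Let $K$
be r.e.\ and not recursive. The clique
$\{(n,\bot\mapsto0)\mid n\in K\}\cup\{(n,0\mapsto0)\mid n\notin K\}$ has an
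r.e.\ graph. But it is not computable, and so it is not definable from any
computable stable constants.
\end{note}

\section{Hinted Tests}\label{sec:tests}

\subsection{Definition, Informal Meaning and Examples}

In this subsection $X$ is a type or an argument space. In the latter case a
clique $x$ of $X$ is passed to a term as a list of arguments.

\begin{defi}\label{def:test}
Let $a$ be a finite clique of $X$. A \emph{hinted test} for $a$ is a map
$d:D(X)\times\NN_\bot\arr\NN_\bot$ satisfying the following conditions for all
$x\in D(X)$ and $h\in\NN_\bot$:
\begin{enumerate}
\item[(T1)] $d(x,h)=0$ if, and only if, $a\subseteq x$;
\item[(T2)] if $h$ is a token which belongs to $x$ and conflicts with some
token of $a$, then $d(x,h)=1$.
\end{enumerate}
A \emph{tester} for $X$ is a closed term $T$ of $\Lang$ such that, for each
$t\in|X|$, the map $(x,h)\mapsto T\,t\,x\,h$ is a hinted test for $\{t\}$.
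\end{defi}

\paragraph{Informal comments.}
The answer $0$ means ``yes'', and $1$ means ``no''. By (T1), the positive answer
is always correct, and it is given even when the hint $h$ is undefined or
misleading. By (T2), the negative answer is guaranteed only when the hint
names a reason for it. In the remaining cases the test may diverge.

\begin{exa}\label{ex:ground}
The term $\lambda t\,x\,h.[x=t]$ is a tester for $\iota$. It ignores the hint.
\end{exa}

\begin{exa}
Let $X=\iota\arr\iota$ and $t=(\bot\mapsto0)$, so that $t\in x$ means that $x$
is the constant zero. This is confirmed by evaluating $x\bot$. On the other
hand, it is refuted by any of the infinitely many tokens $(n\mapsto v)$, and we
do not know at which $n$ to evaluate $x$. So we apply $x$ to the input $n$
named in the hint, \emph{without evaluating the hint first}. A constant $x$
never asks for it. If the result is $0$, one use of $\need$ finds out whether
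$x$ has asked. Section~\ref{sec:higher} generalizes this to all types.
\end{exa}

\subsection{Conjunction of Tests}

\begin{lem}\label{lem:conj}
Let $\alpha=(\alpha_1,\ldots,\alpha_k\arr\iota)$, $k\ge1$, and suppose that
each $\alpha_l$ has a tester. Then
\begin{enumerate}[\em(a)]
\item $X_\alpha$ has a tester;
\item there is a closed term $C$ of $\Lang$ such that, for each finite clique
$a$ of $X_\alpha$, the map $(\bx,h)\mapsto C\,a\,\bx\,h$ is a hinted test
for $a$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $T_l$ be a tester for $\alpha_l$, and let $\pi$ be a recursive function
with $\pi\langle l,e\rangle=e$. Define, by cases on $l$,
\[
T\,\langle l,e\rangle\,\bx\,h=T_l\,e\,x_l\,(\pi h).
\]
Condition (T1) is inherited from $T_l$. If $h$ belongs to $\bx$ and conflicts
with $\langle l,e\rangle$, then $h=\langle l,e'\rangle$ with $e'\in x_l$ and
$e'\con e$. So (T2) is inherited, too.

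(b) From $a$ we can compute a list $t_1,\ldots,t_r$ of its tokens. Let the
recursive function $\kappa(t,h)$ equal $0$ if the number $h$ is a token
conflicting with $t$, and $1$ otherwise. With $a,\bx,h$ as parameters, define
$A:\iota\arr\iota$ recursively by
\[
A\,p=\IF p>r\THEN0\ELSE
\gus\;(T\,t_p\,\bx\,h)\;(A(p+1))\;(\kappa(t_p,h)),
\]
and let $C\,a\,\bx\,h=A\,1$. We show by downward induction on
$p=r+1,\ldots,1$ that $A\,p$, as a function of $\bx$ and $h$, is a hinted test
for $\{t_p,\ldots,t_r\}$. For $p=r+1$ this clique is empty and the claim is
trivial. Let $p\le r$.

The value of $\gus$ is $0$ exactly when its first two arguments are $0$,
whatever the third one is. By (T1) for these two arguments, this means that
$t_p\in\bx$ and $\{t_{p+1},\ldots,t_r\}\subseteq\bx$. This gives (T1).

For (T2), let $h\in\bx$ conflict with one of $t_p,\ldots,t_r$. If $h\con t_p$
then the first argument of $\gus$ is $1$ and the third is $0$. Otherwise $h$
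conflicts with one of $t_{p+1},\ldots,t_r$. Then the second argument is $1$ by
the induction hypothesis, and the third is $1$. In both cases the value
is~$1$.
\end{proof}

\subsection{Searching through an Infinite Trace}

\begin{lem}\label{lem:search}
Let $\alpha=(\alpha_1,\ldots,\alpha_k\arr\iota)$, $k\ge1$, and suppose that
each $\alpha_l$ has a tester. Then every computable $f\in D_\alpha$ is
definable in $\Lang$.
\end{lem}
\begin{proof}
The empty clique is defined by $\lambda\bx.\Omega$. Otherwise, take a total
recursive enumeration
\[
f=\{(a_0,n_0),\ (a_1,n_1),\ \ldots\},
\]
possibly with repetitions. Define a total recursive function $w$ as follows.
If $a_j$ and $a_i$ are incompatible, $w(j,i)$ is the least token of $a_i$ which
conflicts with some token of $a_j$. Otherwise $w(j,i)=0$. Take $C$ from
Lemma~\ref{lem:conj}. With $\bx$ as parameters, define $R:\iota\arr\iota$
recursively by
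\begin{equation}\label{eq:search}
R\,j=\IF C\,a_j\,\bx\,\bigl(w(j,R(j+1))\bigr)=0\THEN j\ELSE R(j+1).
\end{equation}
We claim that the term $\lambda\bx.\,n_{R0}$ defines $f$. It suffices to compare
their values at each $\bx\in D(X_\alpha)$.

First suppose that no $a_i$ is included in $\bx$, so that $f\bx=\bot$. By (T1),
the value of $C\,a_j\,\bx\,h$ differs from $0$ for all $j\in\NN$ and
$h\in\NN_\bot$. Let $R^m$ be the $m$-th approximation to the least fixed point
$R$. Then $R^{m+1}j$ is either $\bot$ or $R^m(j+1)$. By induction on $m$, we
have $R^mj=\bot$ for all $m,j\in\NN$. Hence $R0=\bot$ and $n_{R0}=\bot$.

Now let $i$ be the least index with $a_i\subseteq\bx$, so that $f\bx=n_i$. We
show by downward induction that $R\,j=i$ for all $j\le i$. For $j=i$ this
follows from (\ref{eq:search}) and (T1), \emph{whatever the value of the hint
is}. Let $j<i$ and $R(j+1)=i$. As $a_j\not\subseteq\bx$, the tokens $(a_j,n_j)$
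and $(a_i,n_i)$ are distinct. By Proposition~\ref{prop:unique}~(a), $a_j$ and
$a_i$ are incompatible. So the hint $w(j,i)$ belongs to $a_i\subseteq\bx$ and
conflicts with a token of $a_j$. By (T2), the test in (\ref{eq:search}) has the
value $1$, and $R\,j=R(j+1)=i$. Thus $n_{R0}=n_i$, as required.
\end{proof}

\begin{note}
This argument has no analogue for $\exists$ in the continuous model. The
minimal reasons for $\exists P$ to be true, namely $P0$, $P1$, $\ldots$, are
mutually compatible. So the success of a later entry of its table gives no
ground for rejecting an earlier one.
\end{note}

\subsection{Testers for Higher Types}\label{sec:higher}

\begin{lem}\label{lem:tester}
Let $\sigma=(\tau_1,\ldots,\tau_m\arr\iota)$, $m\ge1$. Suppose that all
computable elements of the types $\iota,\iota,\iota,\iota\arr\tau_l$,
$1\le l\le m$, are definable in $\Lang$. Then $\sigma$ has a tester.
\end{lem}
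\begin{proof}
To test whether $(b,n)\in x$, we apply $x$ to the clique $b$ enlarged by the
input named in the hint. Then we find which part of this argument was needed.

\emph{Step 1: the arguments.}
Let $t=(b,n)$ be a token of $\sigma$, and let $e_1,\ldots,e_r$ be the tokens of
the clique $b$ of $X_\sigma$, in increasing order of codes. For $h\in\NN_\bot$
put
\[
b^h=\begin{cases}
b'\setminus b,&\text{if $h=(b',n')$ is a token of $\sigma$ and $b'$ is
compatible with $b$},\\
\emptyset,&\text{otherwise, in particular if $h=\bot$}.
\end{cases}
\]
The set $b\cup b^h$ is always a clique. It is the disjoint union of the parts
\[
P_0=b^h,\quad P_1=\{e_1\},\quad\ldots,\quad P_r=\{e_r\}.
\]
We need a stable map $B$ of four numerical arguments, with values in
$D(X_\sigma)$, such that for $0\le q\le r$ and all $h\in\NN_\bot$
\begin{equation}\label{eq:B}
B\,t\,q\,h\,0=b\cup b^h,\qquad B\,t\,q\,h\,\bot=(b\cup b^h)\setminus P_q.
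\end{equation}
Let its trace consist of the following entries, where $t=(b,n)$ ranges over
$|\sigma|$, $0\le q\le r$, and $h\in\NN$:
\[
\begin{array}{ll}
(t,q,\bot,\bot\mapsto e_p)&\text{for }1\le p\le r,\ p\ne q;\\
(t,q,\bot,0\mapsto e_q)&\text{for }q\ge1;\\
(t,q,h,\bot\mapsto e)&\text{for }q\ge1,\ e\in b^h;\\
(t,0,h,0\mapsto e)&\text{for }e\in b^h.
\end{array}
\]
Let us check (\ref{eq:trace}). Two entries with compatible inputs have the same
$t$ and $q$, and mention at most one number $h$ in the third place. So their
outputs lie in one clique $b\cup b^h$ and do not conflict. For fixed $t,q,h$,
each token of $b\cup b^h$ is the output of exactly one entry whose third input
is $h$ or $\bot$, because $b$ and $b^h$ are disjoint. So equal outputs imply
equal entries. Thus $B$ is stable, and (\ref{eq:B}) is immediate from the list.

This trace is decidable. Hence its components
$B_l:\iota,\iota,\iota,\iota\arr\tau_l$ are computable, and by assumption they
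are definable in $\Lang$. For $x:\sigma$, we write $x(B\,t\,q\,h\,s)$ for the
term $x\,(B_1\,t\,q\,h\,s)\cdots(B_m\,t\,q\,h\,s)$.

\emph{Step 2: the term.}
The numbers $n$ and $r$ are recursive functions of $t$. With $t,x,h$ as
parameters, define
\begin{align*}
\varphi_q&=\lambda s.\,[\,x(B\,t\,q\,h\,s)=n\,],\\
V\,q&=\IF q>r\THEN0\ELSE(\IF\need\,\varphi_q=1\THEN V(q+1)\ELSE1),\\
T\,t\,x\,h&=\IF x(B\,t\,0\,h\,0)=n\THEN
(\IF\need\,\varphi_0=0\THEN V\,1\ELSE1)\ELSE1.
\end{align*}

\emph{Step 3: correctness.}
Fix $t=(b,n)$, $x\in D_\sigma$ and $h\in\NN_\bot$, and let $y=b\cup b^h$.

Suppose first that $xy=\bot$. Then $T\,t\,x\,h=\bot$. As $b\subseteq y$, we have
$t\notin x$, in accordance with (T1). The premise of (T2) fails. Indeed, if
$h=(b',n')\in x$ conflicted with $t$, then $b'$ would be compatible with $b$ by
(\ref{eq:conflict}). Hence $b'\subseteq y$, and $xy$ would be defined.

Otherwise, let $(c,v)$ be the unique token of $x$ with $c\subseteq y$. We claim
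that
\begin{equation}\label{eq:claim}
T\,t\,x\,h=0\ \text{ if }(c,v)=t,\qquad T\,t\,x\,h=1\ \text{ if }(c,v)\ne t.
\end{equation}
If $v\ne n$, this is clear. Let $v=n$. By (\ref{eq:B}), $\varphi_q0=0$ for
$0\le q\le r$. By Proposition~\ref{prop:unique}~(b), the value of $x$ at a
clique $y'\subseteq y$ is $n$ if $c\subseteq y'$, and $\bot$ otherwise. So
(\ref{eq:need}) and (\ref{eq:B}) give
\[
\need\,\varphi_q=0\ \text{ if }c\cap P_q=\emptyset,\qquad
\need\,\varphi_q=1\ \text{ if }c\cap P_q\ne\emptyset.
\]
Therefore $T\,t\,x\,h$ is $0$ or $1$. It is $0$ exactly when $c$ is disjoint
from $b^h$ and contains all of $e_1,\ldots,e_r$. As $c\subseteq b\cup b^h$,
this means $c=b$, and (\ref{eq:claim}) is proved.

Since $b\subseteq y$, the uniqueness of $(c,v)$ shows that $t\in x$ if, and
only if, $(c,v)=t$. Together with (\ref{eq:claim}) this gives (T1). If
$h=(b',n')\in x$ conflicts with $t$ then, as above, $b'\subseteq y$. So
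$(c,v)=h\ne t$, and (\ref{eq:claim}) gives (T2).
\end{proof}

\section{Main Results on Definability and Universality}\label{sec:main}

\subsection{Definability of Computable Functionals}

\begin{thm}\label{th:main}\hfill
\begin{enumerate}[\em(a)]
\item For any type $\alpha$ and any $f\in D_\alpha$ the following are
equivalent:
\begin{enumerate}[\em(i)]
\item $f$ is computable;
\item $f$ is definable in $\Lang$;
\item $f$ is definable in $\StPCF$.
\end{enumerate}
\item Computable elements of the types of level at most $1$ are definable in
$\Lang$ without using $\need$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Note~\ref{note:paolini} gives (ii) $\Rightarrow$ (iii), and
Proposition~\ref{prop:sound} gives (iii) $\Rightarrow$ (i). We prove (i)
$\Rightarrow$ (ii) by induction on $\ell=\lev(\alpha)$, simultaneously for all
types of that level. For $\ell=0$ use the numerals and $\Omega$.

Let $\ell\ge1$ and $\alpha=(\alpha_1,\ldots,\alpha_k\arr\iota)$. By
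Lemma~\ref{lem:search}, it suffices to find a tester for each type $\sigma$
among $\alpha_1,\ldots,\alpha_k$. If $\sigma=\iota$, use
Example~\ref{ex:ground}. Otherwise $\sigma=(\tau_1,\ldots,\tau_m\arr\iota)$
with $m\ge1$. Then $\ell\ge2$ and $\lev(\tau_l)\le\ell-2$ for all $l$, so that
\[
\lev(\iota,\iota,\iota,\iota\arr\tau_l)=\max(1,\lev(\tau_l))\le\ell-1.
\]
By the induction hypothesis, Lemma~\ref{lem:tester} applies and gives a tester
for $\sigma$.

(b) For $\ell=1$ only Example~\ref{ex:ground} and the constructions of
Lemmas~\ref{lem:conj} and~\ref{lem:search} are used. None of them introduces
$\need$.
\end{proof}

\begin{cor}\label{cor:main}\hfill
\begin{enumerate}[\em(a)]
\item An extension of $\PCF$ by computable stable constants defines all the
computable elements of the stable model if, and only if, it defines all the
finite ones.
\item All the operators $\Y_\alpha$ are definable in $\Lang$.
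\end{enumerate}
\end{cor}
\begin{proof}
For (a), finite cliques are computable, and $\gus$ and $\need$ are finite. For
(b), each $\Y_\alpha$ is computable by Proposition~\ref{prop:sound}.
\end{proof}

The analogue of (a) fails in the continuous model. The analogue of (b) fails
for pure $\PCF$, whose recursion hierarchy is strict \cite{Longley18}.

\begin{note}
Theorem~\ref{th:main}~(b) also concerns the degrees of parallelism
\cite{Saz76d} in the continuous model. Consider the logical relation between
the stable and the continuous models which is equality at $\iota$. It relates
the two meanings of each constant of $\PCF+\gus$. So a closed term of level $1$
in this language defines the same function in both models. Therefore $\gus$
has the greatest degree among all first order stable functions on $\NN_\bot$
with an r.e.\ trace. For finite Boolean functions the corresponding fact is
known; see \cite{Buc97,PP01}.
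\end{note}

\subsection{A Universal Functional for Each Type}

The following is the stable counterpart of the universal functionals of
\cite{Saz76AL,Saz07}. As there, an arbitrary table is made harmless by cutting
it off at its first inconsistency. Here we only need to check that this
operation is stable.

\begin{thm}\label{th:universal}
For any type $\alpha$ there are $\Lang$-definable functionals
$U_\alpha:(\iota\arr\iota)\arr\alpha$ and $E_\alpha:\iota\arr\alpha$ such that
\begin{enumerate}[\em(a)]
\item every element of $D_\alpha$ is $U_\alpha g$ for some strict
$g:\iota\arr\iota$ which is total on $\NN$;
\item $E_\alpha0,E_\alpha1,\ldots$ are exactly the computable elements of
$D_\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
Call a sequence of numbers $v_0,\ldots,v_i$ \emph{admissible} if
$\{v_j-1\mid j\le i,\ v_j\ne0\}$ is a clique of $\alpha$, $v_i\ne0$, and $v_i$
does not occur earlier in the sequence. Let
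\[
U_\alpha=\bigl\{\,(\{(0\mapsto v_0),\ldots,(i\mapsto v_i)\},\ v_i-1)\bigm|
v_0,\ldots,v_i\text{ is admissible}\,\bigr\}.
\]
If two entries have compatible inputs then one sequence extends the other.
Their outputs both lie in the clique given by the longer sequence, and so do
not conflict. They are equal only if the sequences are equal, because the last
member of an admissible sequence is new. Thus (\ref{eq:trace}) holds. The
clique $U_\alpha$ is decidable, and hence definable by Theorem~\ref{th:main}.

(a) Given $f\in D_\alpha$, take a strict total $g$ whose nonzero values are
exactly the numbers $t+1$ with $t\in f$. The admissible initial segments of
$g0,g1,\ldots$ are those ending with a first occurrence of such a number. Hence
$U_\alpha g=f$.

(b) If $f$ is computable, $g$ can be chosen recursive. So let
$E_\alpha e=U_\alpha(\lambda i.\Phi(e,i))$, where $\Phi$ is a universal partial
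recursive function. Each $E_\alpha e$ is computable by
Proposition~\ref{prop:sound}.
\end{proof}

Thus $\StPCF$ with numerical oracles defines the whole stable model, which is
directed complete. For $\PCF$, and for $\PCF$ with the parallel conditional,
the functionals definable with oracles are not even closed under limits of
increasing sequences \cite{Normann06,Saz07}.

\section{Universal Types}\label{sec:types}

A space $X$ is a \emph{retract} of $Y$ if there are stable maps
$I:D(X)\arr D(Y)$ and $J:D(Y)\arr D(X)$ with $J\circ I=\mathrm{id}$. A type is
\emph{universal} if every type is a retract of it. Universal domains are
classical both for continuous and for stable maps
\cite{Plotkin78,Berardi91}; see \cite{Longley03} for the role of universal
types in definability. Here we determine which types of $\PCF$ are universal in
the stable model.

\subsection{The Type $\iota,\iota\arr\iota$ is Universal}

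Call a coherence space \emph{effective} if its tokens form a decidable subset of
$\NN$ and its conflict relation is decidable.

\begin{prop}\label{prop:retract}
Every coherence space $X$ is a retract of $\iota,\iota\arr\iota$. If $X$ is
effective then $I$ and $J$ can be taken with decidable traces. If $X$ is a type
then they are definable in $\Lang$.
\end{prop}
\begin{proof}
We can assume $|X|\subseteq\NN$. For $t\in|X|$ consider the finite set
\[
c(t)=\{(t,\bot\mapsto0)\}\cup\{(u,t\mapsto0)\mid u\in|X|,\ u<t,\ u\con t\}.
\]
Among tokens of these two forms, the only conflicts are those between
$(u,\bot\mapsto0)$ and $(u,t\mapsto0)$ with the same $u$. It follows that each
$c(t)$ is a clique, and that $c(t)$ and $c(t')$ are incompatible exactly when
$t\con t'$. Also, $c(t)$ and $c(t')$ are disjoint for $t\ne t'$. Hence both
\[
I=\{(\{t\},e)\mid t\in|X|,\ e\in c(t)\}\quad\text{and}\quad
J=\{(c(t),t)\mid t\in|X|\}
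\]
satisfy (\ref{eq:trace}). We have $Ix=\bigcup_{t\in x}c(t)$ and
$Jy=\{t\mid c(t)\subseteq y\}$. As $(t,\bot\mapsto0)\in Ix$ only if $t\in x$,
we obtain $J(Ix)=x$. For effective $X$ both traces are decidable, and the last
statement follows from Theorem~\ref{th:main}.
\end{proof}

In particular, let $F$ be a stable map with an r.e.\ trace between arbitrary
effective spaces $X$ and $Y$. Then $I_Y\circ F\circ J_X$ is a computable element
of a $\PCF$ type, and so it is definable in $\Lang$. In this sense
Theorem~\ref{th:main} extends to all effective coherence spaces.

\subsection{The Type $\iota\arr\iota$ is not Universal}

\begin{thm}\label{th:types}
A type is universal in the stable model if, and only if, it differs from
$\iota$ and $\iota\arr\iota$. In that case all the required retractions are
definable in $\Lang$.
\end{thm}
\begin{proof}
``If''. We use the usual $\lambda$-definable retractions: $\iota$ is a retract
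of every type, and the arrow preserves retracts in both arguments. So
$\iota,\iota\arr\iota$ is a definable retract of any type with at least two
arguments. Any other type in question has the form $\sigma\arr\iota$ with
$\sigma\ne\iota$, and so has $(\iota\arr\iota)\arr\iota$ as a definable retract.
In turn, $\iota,\iota\arr\iota$ is a retract of the latter via
\[
I=\lambda f\,g.\,f(g0)(g1),\qquad
J=\lambda F\,x\,y.\,F(\lambda i.\,\IF i=0\THEN x\ELSE y).
\]
It remains to apply Proposition~\ref{prop:retract}.

``Only if''. As $\iota$ is a retract of $\iota\arr\iota$, it suffices to refute
the assumption that $\iota,\iota\arr\iota$ is a retract of $\iota\arr\iota$ via
some $I,J$. Consider the tokens
\[
t=(0,\bot\mapsto0),\qquad u=(1,\bot\mapsto0),\qquad
t_n=(0,n\mapsto0)\quad(n\in\NN).
\]
Both $\{t,u\}$ and $\{t_0,t_1,\ldots\}$ are cliques, whereas $t\con t_n$ for all
$n$.

The map $I$ is monotonic and injective. So it sends a clique with at least two
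tokens to a clique with at least two tokens. Such a clique of $\iota\arr\iota$
contains no token $(\bot\mapsto v)$, because that token conflicts with all the
others. Applying this to the two cliques above, we see that $I\{t\}$ and all
the $I\{t_n\}$ are graphs of partial functions on $\NN$.

By continuity of $J$, there is a finite $c\subseteq I\{t\}$ with $t\in Jc$. For
each $n$, the cliques $c$ and $I\{t_n\}$ are incompatible, since otherwise $J$
would send their union to a clique containing both $t$ and $t_n$. So $I\{t_n\}$
contains a token $(p_n\mapsto v_n)$ which conflicts with a token
$(p_n\mapsto v'_n)$ of $c$. As $c$ is finite, $p_n=p_m$ for some $n\ne m$. The
cliques $I\{t_n\}$ and $I\{t_m\}$ are compatible, so $v_n=v_m$. By stability,
\[
(p_n\mapsto v_n)\in I\{t_n\}\cap I\{t_m\}=I\emptyset\subseteq I\{t\}.
\]
But the clique $I\{t\}$ also contains the conflicting token
$(p_n\mapsto v'_n)$, a contradiction.
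\end{proof}

\section{Conclusion}\label{sec:conclusion}

The expressive power of $\StPCF$ has been characterized exactly: it defines the
stable functionals with a recursively enumerable trace and, with numerical
oracles, all stable functionals. Hence, in the stable model, definability of
the finite elements already implies universality. The reason is that any two
entries of a trace have incompatible inputs. The successful entry can therefore
justify the rejection of all the earlier ones, and the Gustave function passes
this justification on without demanding it when it is not needed.

Two questions are not addressed here. Without the strictness test, our proof
gives universality only at level one, and it would be interesting to describe
the functionals definable in $\PCF+\gus$ at all types. Also, hinted tests use
their arguments repeatedly, so they do not directly give a linearly typed
language for the computable linear maps between coherence spaces.

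\end{document}
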